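# Area Growth Fixes the Memory Load of a Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imprint of swift memory burden (MB) on gravitational waves (GWs) is controlled by the memory load of a black hole (BH). For a stellar BH, the corresponding parameter $\mu$ was recently placed anywhere between $10^{-12}$ and $10^{66}$, depending on an unknown encoding mechanism. We derive two bounds that hold for every such mechanism. Unitarity gives $\mu\lesssim S/S_*^{3/2}$, where $S$ and $S_*$ are the entropies of the BH and of the infalling matter. If BHs also respect the semi-classical relation between absorption and emission, then a growth of the entropy by $\Delta S$ forces $\mu\lesssim S/\Delta S^{3/2}$ for every source, including one in a pure state. Collapse and comparable-mass mergers then produce a nearly maximal load. For the remnant of GW250114, this fixes the load to within a factor of 25. Combined with the proposed shift of the ringdown frequency, it gives a critical exponent $p\gtrsim 20$ at a perturbation amplitude of $0.1$.

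## I. Introduction

In the MB framework [1,2], the $e^S$ microstates of a BH are excitation patterns of gapless memory modes. The patterns are degenerate in the ground state. They differ in their *memory load*, the energy that they would cost in the absence of the BH. This load resists evaporation and, in the swift form of the effect [3], also classical perturbations.

Dvali, Zantedeschi and Zell [4], extending Ref. [3], obtained the resulting shift of the quasinormal mode (QNM) frequencies,

$$
|\Delta f/f|\simeq \mu^{-1}\,|\delta g|^{2(p-1)} . \tag{1}
$$

Here $\delta g$ is the metric perturbation, $p$ is a critical exponent and $\mu^{-1}$ measures the load.

Eq. (1) is predictive only if $\mu$ is known. For a BH made in a two-particle collision, Ref. [4] used the amplitudes of Ref. [5] to argue that the load is maximal, $\mu\sim S^{-1/2}$. It left open whether anything similar holds for a classical source. For a star of $30\,M_\odot$, its estimates range from $\mu\sim10^{-12}$ to $\mu\sim10^{66}$. It concluded that $\mu$ cannot be determined without knowing how the source is encoded in the memory modes.

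In this paper we show that the encoding mechanism is not needed. Our main result is that a BH whose entropy has grown by $\Delta S$ obeys

$$
p\,\mu\;\le\;0.65\,\sqrt{N_{\rm sp}}\;\frac{S}{\Delta S^{3/2}} , \tag{2}
$$

except with exponentially small probability. Here $N_{\rm sp}$ is the number of species of memory modes, and the coefficient is that of a non-rotating BH. Eq. (2) rests on one physical hypothesis: relative to what it absorbs, a BH emits no more readily than semi-classical theory predicts. We give two precise versions of this hypothesis, either of which suffices. Without it, unitarity still gives Eq. (2) with $\Delta S$ replaced by the entropy of the infalling matter.

Several ingredients have precedents. A maximal typical load was obtained in Refs. [6,7] by *postulating* that all patterns are equally likely. Refs. [3,4] instead expect much smaller loads for stellar BHs. The scaling $S/S_*^{3/2}$ appears there as an estimate for one possible encoding, and we turn it into a bound. Ref. [4] also notes that its two-particle rate resembles the Boltzmann factor of the inverse decay.

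The use of reversibility to count BH states goes back to Refs. [8–11]. Our inequalities belong to the family of fluctuation relations [12], which were applied to horizons in Ref. [13]. What is new is the bound on the patterns reached from an arbitrary initial state, and its conversion into a bound on $\mu$. We do not address whether MB exists, which has recently been debated [14,15].

Section II reviews the framework, and section III counts the patterns of given load. We derive the unitarity bound in section IV and the main result in section V. Section VI applies both to GW250114. We discuss loopholes in section VII and conclude in section VIII.

## II. Review

### A. Memory modes and their load

We set $\hbar=c=k_B=1$. The prototype Hamiltonian is [1–4]

$$
\hat H=\epsilon_0\hat n_0+\Big(1-\frac{\hat n_0}{N_c}\Big)^{p}\hat E_P,\qquad \hat E_P=\sum_k\epsilon_k\hat n_k . \tag{3}
$$

At $n_0=N_c$, the master mode carries the mass, $\epsilon_0N_c=M$, and the memory modes are gapless. A pattern is a list of occupation numbers $n_k$.

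The memory modes are spherical harmonics on a sphere of radius $r_g=2GM$ [6,7]. We take $N_{\rm sp}$ species, with

$$
\epsilon_k=\frac{\sqrt{\ell(\ell+1)}}{r_g},\qquad \ell\ge1,\qquad\text{degeneracy } N_{\rm sp}(2\ell+1). \tag{4}
$$

This makes explicit the scaling used in Refs. [3,4]. A different normalization of the gaps would rescale all loads by a common factor.

We work with the dimensionless load $X=r_gE_P$. The MB parameter is

$$
\mu=\frac{M}{pE_P}=\frac{Mr_g}{pX}, \tag{5}
$$

and $Mr_g=S/2\pi$ for a non-rotating BH. An evaporating BH becomes burdened after losing a fraction $q\simeq\mu^{1/(p-1)}$ of its mass [4].

Eq. (3) conserves the pattern, so it cannot describe how a pattern is written. We use it only to define the load and its effects.

### B. Final states

We decompose the Hilbert space after a collapse or merger as $\bigoplus_{\alpha}\mathcal H_\alpha$. The label $\alpha$ fixes everything except the pattern: mass, spin, position, master modes, QNMs, and a number state of the emitted radiation. The patterns span $\mathcal H_\alpha$, and $S_\alpha$ is the BH entropy in that sector.

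We keep the $D$ sectors in a window around the classical outcome. Every probability below is the probability of ending in this window with the stated property.

The number $D$ is large, but $\ln D$ is small compared with $S$. Fields of energy $M$ in a region of size $L$ have an entropy of at most $\sim(ML)^{3/4}$, the value for a thermal gas. For $M\lesssim100\,M_\odot$ and $L\lesssim10^{15}\,$cm, this gives $\ln D\lesssim10^{67}$. The BHs of interest have $S\sim10^{80}$.

## III. Counting memory patterns

Let $\Omega(X)$ be the number of patterns with load at most $X$.

**Lemma 1.** For any cutoff on $\ell$ and any restriction on the occupation numbers,

$$
\ln\Omega(X)\le\Big(\frac{X}{c}\Big)^{2/3},\qquad c=\sqrt{\frac{2}{27\,\zeta(3)\,N_{\rm sp}}}\simeq\frac{0.248}{\sqrt{N_{\rm sp}}} . \tag{6}
$$

*Proof.* Removing the cutoff and the restrictions can only increase $\Omega$. For any $\lambda>0$, we can therefore bound $\Omega(X)$ by $e^{\lambda X}$ times the bosonic partition function:

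$$
\ln\Omega(X)\le\lambda X+N_{\rm sp}\sum_{\ell\ge1}(2\ell+1)\,F\big(\ell(\ell+1)\big),\qquad F(u)=\sum_{m\ge1}\frac{e^{-m\lambda\sqrt u}}{m}.
$$

The function $F$ is positive and convex. The interval $[\ell^2-\frac12,(\ell+1)^2-\frac12]$ has length $2\ell+1$ and midpoint $\ell(\ell+1)$. By Jensen's inequality, the $\ell$-th term is at most the integral of $F$ over this interval. The intervals do not overlap, so the sum is at most $\int_0^\infty F\,du=2\zeta(3)/\lambda^2$. The choice $\lambda^3=4\zeta(3)N_{\rm sp}/X$ gives Eq. (6). ∎

For unrestricted bosons and $X\gg1$, the right-hand side is the leading term in the entropy of a two-dimensional Bose gas. The constant $c$ is therefore optimal.

For two-sided statements we use the common *qubit model*, in which $n_k\in\{0,1\}$ and $\ell\le\ell_{\max}$. It has $K=N_{\rm sp}\ell_{\max}(\ell_{\max}+2)=S/\ln2$ modes. Up to relative corrections of order $1/\ell_{\max}$, the average load over all patterns is

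$$
\bar X=\frac12\sum_kr_g\epsilon_k=\frac{N_{\rm sp}\ell_{\max}^3}{3}\simeq0.578\,\frac{S^{3/2}}{\sqrt{N_{\rm sp}}} . \tag{7}
$$

The largest possible load is $2\bar X$.

**Lemma 2.** In the qubit model at large $\ell_{\max}$, the number of patterns with $|X-\bar X|\ge\theta\bar X$ is at most $2\exp[S(1-0.64\,\theta^2)]$.

*Proof.* In a uniformly chosen pattern the $n_k$ are independent. By Hoeffding's inequality [16], the fraction of such patterns is at most $2\exp[-2\theta^2\bar X^2/\sum_k(r_g\epsilon_k)^2]$. We have $\sum_k(r_g\epsilon_k)^2\simeq N_{\rm sp}\ell_{\max}^4/2$, so the exponent tends to $-4K\theta^2/9$. Finally, $4/(9\ln2)>0.64$. ∎

## IV. Memory load from unitarity

Let $\rho$ be the state of all the matter that ends up in the BH. Whatever escapes beforehand is traced out. We say that $\rho$ has entropy at least $S_*$, with error $\delta$, if its eigenvalues larger than $e^{-S_*}$ have total weight at most $\delta$. For macroscopic thermal matter, $\delta$ is negligible when $S_*$ is slightly below the thermodynamic entropy.

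An encoding mechanism is an arbitrary isometry $V$ from the states of this matter to the final Hilbert space.

**Theorem 1.** For every $V$ and every $0<s<S_*-\ln D$,

$$
\Pr\big[X\le c\,(S_*-\ln D-s)^{3/2}\big]\le\delta+e^{-s}. \tag{8}
$$

*Proof.* Let $Q$ project onto the patterns in question in all $D$ sectors. Lemma 1 gives ${\rm Tr}\,Q\le e^{S_*-s}$. Write $\rho=\rho_1+\rho_2$, with $0\le\rho_1\le e^{-S_*}$ and ${\rm Tr}\,\rho_2\le\delta$. Since $VV^\dagger\le1$,

$$
{\rm Tr}\,(QV\rho V^\dagger)\le e^{-S_*}\,{\rm Tr}\,Q+\delta\le e^{-s}+\delta. \qquad ∎
$$

The probability is linear in $\rho$. By Markov's inequality, any decomposition of $\rho$ into pure states therefore has the following property: apart from a fraction $\sqrt{\delta+e^{-s}}$ of the states, each has low-load probability at most $\sqrt{\delta+e^{-s}}$. It thus makes no difference if the star is regarded as being in one definite, typical microstate.

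Theorem 1 excludes the low-load estimate of Ref. [4]. That estimate counts only about $10^8$ out-of-equilibrium features of a star. Equilibrium fixes the coarse-grained properties of the matter, but it leaves more than $\exp(10^{58})$ orthogonal microstates, and $V$ must keep them orthogonal.

## V. Memory load from area growth

### A. Qualitative picture

A BH absorbs a quantum of energy $\omega$ more readily than it emits one, by a factor $e^{\omega/T_H}$. The two processes have the same matrix elements. The factor can therefore arise only if absorption leads into more states than it starts from.

Each absorption thus multiplies the number of populated patterns, even if the absorbed quantum carries no information. Since patterns of low load are scarce, the load must grow.

We now make this precise. Let $S_i$ bound the total entropy of the BHs present initially, with $S_i=0$ if there are none. For a set $\mathcal A$ of patterns in the final sector $\alpha$, our goal is the inequality

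$$
\Pr(\alpha,\mathcal A)\le|\mathcal A|\;e^{\,S_i-S_\alpha+\eta}, \tag{9}
$$

with an error $\eta$ that is small compared with $S_\alpha-S_i$. We derive it in two independent ways. The first uses only single-quantum rates. The second keeps all quantum coherence.

### B. Derivation from transition rates

Let $a,b,c$ label BH states, each consisting of a macrostate and a pattern. Let $j$ label the channels of the exterior fields. Their incoming occupation numbers $\nu_j(t)$ are arbitrary.

By the golden rule, the absorption $a+j\to b$ has a rate $\nu_jw^j_{ab}$, and the emission $b\to a+j$ has the rate $(1\pm\nu_j)w^j_{ab}$. Upper signs refer to bosons and lower signs to fermions. The same $w^j_{ab}\ge0$ appears in both rates because the interaction is Hermitian. These otherwise arbitrary numbers constitute the encoding mechanism.

The total coefficients of absorption and emission are

$$
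A_j(b)=\sum_cw^j_{bc},\qquad B_j(b)=\sum_aw^j_{ab}. \tag{10}
$$

The probabilities evolve according to $\dot P=\mathcal LP$, where

$$
(\mathcal LP)_b=\sum_j\Big\{\nu_j\sum_aw^j_{ab}P_a+(1\pm\nu_j)\sum_cw^j_{bc}P_c-\big[\nu_jA_j+(1\pm\nu_j)B_j\big]P_b\Big\}. \tag{11}
$$

We restrict Eq. (11) to a finite set of states and discard the histories that leave this set.

Let $y_j^+(b)$ be the BH entropy gained by absorbing the quantum $j$, and $y_j^-(b)$ the entropy lost by emitting it. We define the emissivity and the absorptivity,

$$
\mathsf e_j=B_j\big(e^{y_j^-}\mp1\big),\qquad \mathsf a_j=A_j\big(1\mp e^{-y_j^+}\big), \tag{12}
$$

as well as

$$
\eta(t)=\int_0^tdt'\,\max_b\,r_b(t'),\qquad r_b=\sum_j\Big[\nu_j(\mathsf e_j-\mathsf a_j)+A_je^{-y_j^+}-B_j\Big]. \tag{13}
$$

**Proposition 1.** If the initial distribution is supported on states with $S_b\le S_i$, then $P_b(t)\le e^{S_i-S_b+\eta(t)}$. In particular, Eq. (9) holds.

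*Proof.* Let $u_b=e^{-S_b}$. In the gain terms of Eq. (11), we have $u_a=u_be^{y_j^-}$ and $u_c=u_be^{-y_j^+}$. Hence

$$
\frac{(\mathcal Lu)_b}{u_b}\le\sum_j\Big[\nu_jB_je^{y_j^-}+(1\pm\nu_j)A_je^{-y_j^+}-\nu_jA_j-(1\pm\nu_j)B_j\Big]=r_b .
$$

The inequality appears because the restriction to a finite set removes gain terms.

The vector $v=e^{S_i+\eta(t)}u$ therefore satisfies $\dot v\ge\mathcal Lv$. Initially $v\ge P$, since $v_b\ge1$ on the support of $P$. The off-diagonal entries of $\mathcal L$ are non-negative, so its propagator has non-negative entries. Duhamel's formula for $v-P$ then gives $v\ge P$ at all times. ∎

It remains to estimate $\eta$. Hawking's emission rate [17] and the classical net absorption determine both coefficients [9]:

$$
B_j=\frac{\Gamma_j}{e^{y_j}\mp1},\qquad A_j=\frac{\Gamma_j}{1\mp e^{-y_j}} . \tag{14}
$$

Here $\Gamma_j$ is the greybody factor times $d\omega/2\pi$, and $y_j^\pm=y_j=(\omega-m\Omega_H)/T_H$. Thus $\mathsf e_j=\mathsf a_j=\Gamma_j$, which is Kirchhoff's law, and *every term in $r_b$ vanishes*. This holds for arbitrary irradiation.

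We need much less than this equality.

**Hypothesis (K).** The growth is described by Eq. (11). The rates satisfy $\mathsf e_j\le\mathsf a_j+\varepsilon|\mathsf a_j|$, and $A_j$ does not exceed the order of magnitude of its semi-classical value.

Under (K), Eq. (13) gives

$$
\eta\le\varepsilon\,\mathcal N+\mathcal N_H,\qquad \mathcal N=\int dt\,\max_b\sum_j\nu_j|\mathsf a_j|,\qquad \mathcal N_H=\int dt\,\max_b\sum_jA_je^{-y_j^+}. \tag{15}
$$

The quantity $\mathcal N$ measures the number of quanta that hit the BH. The quantity $\mathcal N_H\sim t/r_g$ is the number of Hawking quanta, which is negligible for astrophysical BHs.

For the accretion of baryons, $\mathcal N\sim10^{59}$, while $\Delta S\sim10^{80}$. Even $\varepsilon\sim10^{18}$ would then be harmless. For gravitons of frequency $\sim1/r_g$, we have $\mathcal N\sim\Delta S$ and need $\varepsilon\ll1$. The recoil from a single quantum contributes only $\varepsilon\sim\omega/M$. A suppression of emission in non-superradiant channels, as expected from MB, preserves (K).

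### C. Derivation from coherent evolution

Rate equations neglect interference between patterns. We now drop this approximation.

Let $U$ be the exact evolution operator and $\Theta$ the antiunitary CPT operator, so that $\Theta U\Theta^{-1}=U^\dagger$. The BH states $|N_c,n_1,n_2,\dots\rangle$ are mapped by $\Theta$ to states of the same kind, with the same load.

Let the initial state $\rho$, pure or mixed, lie in a subspace with projector $R$. This subspace is spanned by $D_i$ states of the exterior variables, combined with all microstates of the initial BHs.

Consider the reversed experiment. We prepare the uniform mixture of the states $\Theta|\alpha,a\rangle$ with $a\in\mathcal A$, and evolve it with $U$. Let $P_{\rm rev}(\alpha,\mathcal A)$ be the probability that it ends in the CPT image of the initial subspace.

**Proposition 2.** For every $\rho$ supported on $R$,

$$
\Pr(\alpha,\mathcal A)\le|\mathcal A|\;P_{\rm rev}(\alpha,\mathcal A). \tag{16}
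$$

*Proof.* Let $Q$ project onto the states $|\alpha,a\rangle$, and let a tilde denote conjugation by $\Theta$. Since $\rho\le R$,

$$
{\rm Tr}\,(QU\rho U^\dagger)\le{\rm Tr}\,(QURU^\dagger)={\rm Tr}\,(\tilde RU\tilde QU^\dagger)=|\mathcal A|\,P_{\rm rev}.
$$

The middle equality follows by conjugating a real trace with $\Theta$. ∎

In the reversed experiment, a BH lowers its entropy by at least $S_\alpha-S_i$. Semi-classical theory bounds the probability of this.

For free fields on a fixed BH background, let $p(m|n)$ be the probability that $m$ quanta leave in a given mode when $n$ are incident. It obeys [9,18]

$$
e^{-yn}\,p(m|n)=e^{-ym}\,p(n|m). \tag{17}
$$

Since $p(n|m)\le1$, it follows that $p(m|n)\le e^{-y(m-n)}$. By the first law, the sum of $y(m-n)$ over all modes is the entropy lost by the BH. Each exterior final state is therefore suppressed at least by the exponential of minus this loss. The same exponent is found for shells when their self-gravity is included [19]. Summing over the $D_i$ exterior states leads to the following condition.

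**Hypothesis (R).** $P_{\rm rev}(\alpha,\mathcal A)\le D_i\,e^{-(S_\alpha-S_i)}$.

Together with Eq. (16), this gives Eq. (9) with $\eta=\ln D_i$. As in section II B, $\ln D_i\lesssim10^{67}$.

For our lower bound on the load, (R) is needed only for the uniform mixture of the *low-load* patterns. It assumes nothing about individual microstates or about more heavily loaded BHs. In the regime of linear perturbations, it says that this mixture respects the standard result (17). For the fully nonlinear stage of a collapse or merger, it extrapolates the semi-classical exponent.

### D. The resulting load

Let $\Delta S=\min_\alpha S_\alpha-S_i$ and $\xi=\eta+\ln D$.

**Theorem 2.** Suppose that Eq. (9) holds for the sets of patterns below, as it does under (K) or (R). Then the following statements hold for every initial state and every encoding mechanism.

(a) For $0<s<\Delta S-\xi$,

$$
\Pr\big[X\le c\,(\Delta S-\xi-s)^{3/2}\big]\le e^{-s}. \tag{18}
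$$

(b) In the qubit model, for $s>0$,

$$
\Pr\left[\Big|\frac X{\bar X}-1\Big|\ge\frac54\sqrt{\frac{S_i+\xi+s}{S}}\right]\le2e^{-s}, \tag{19}
$$

where $S$ and $\bar X$ refer to the final sector.

*Proof.* (a) By Lemma 1, each sector contains at most $e^{\Delta S-\xi-s}$ such patterns. By Eq. (9), their probability is at most $e^{\eta-\xi-s}=e^{-s}/D$. We then sum over the $D$ sectors.

(b) By Lemma 2, each sector contains at most $2e^{S_\alpha-S_i-\xi-s}$ such patterns. By Eq. (9), their probability is at most $2e^{-s}/D$. We again sum over sectors. ∎

For $1\ll s\ll\Delta S$ and $\xi\ll\Delta S$, Eqs. (5) and (18) give

$$
p\,\mu\le\frac{Mr_g}{c\,\Delta S^{3/2}}, \tag{20}
$$

up to negligible corrections. This is Eq. (2). Since $X\ge0$, the bound also holds if $\mu$ is defined through the expectation value of the load.

Part (b) goes further and *determines* the load. If (R) holds for an entire collapse, then $S_i=0$. For a non-rotating BH we obtain

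$$
p\,\mu\simeq0.28\,\sqrt{N_{\rm sp}/S}, \tag{21}
$$

whatever the source. If we trust only the accretion that takes a seed of $3\,M_\odot$ to $33\,M_\odot$, then $X$ still lies within 12% of $\bar X$, neglecting spin.

The two-particle result of Ref. [4] thus extends to stars, radiation balls and coherent classical waves.

### E. Optimality

The exponent $\Delta S$ cannot be increased. To see this, let the BH states be words of length $n$ in an alphabet of $d$ letters, so that $S=n\ln d$. In a single bosonic channel, absorption appends any letter and emission deletes the last one. All these transitions have the same $w$. Then $A=dw$, $B=w$ and $y=\ln d$, so that $r_b=0$.

For $\nu\gg1$, the length performs a biased random walk. It falls $k$ steps below its initial value with probability at most $[(1+\nu)/(d\nu)]^k$. Otherwise, all but the last $k$ letters of the initial word survive, and at most $d^ke^{\Delta S}$ words of the final length can be reached.

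An encoding that assigns the lowest loads to these words saturates the counting in Eq. (18) at leading order. The same assignment for the typical states of $\rho$ saturates Eq. (8).

## VI. Application to BH mergers

### A. The load of the GW250114 remnant

The progenitors of GW250114 have masses of $33.6\,M_\odot$ and $32.2\,M_\odot$. The remnant has mass $62.7\,M_\odot$ and spin $\chi=0.68$ [20]. Using $S=2\pi GM^2(1+\sqrt{1-\chi^2})$, we obtain

$$
S\simeq3.6\times10^{80},\qquad \Delta S\simeq1.3\times10^{80},\qquad Mr_g\simeq6.6\times10^{79}.
$$

We have neglected the initial spins, which would only increase $\Delta S$. Eq. (20) bounds $\mu$ from above, and $X\le2\bar X$ bounds it from below in the qubit model:

$$
8\times10^{-42}\le\frac{p\,\mu}{\sqrt{N_{\rm sp}}}\le2\times10^{-40}. \tag{22}
$$

This holds whatever the loads and the origin of the progenitors. In particular, the merger cannot erase the load.

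Eq. (22) applies (R) to the nonlinear merger. More cautiously, one may apply the theorem only to the GWs absorbed by the remnant once it is weakly perturbed. If these supply the last 1% of its area, the upper bound becomes $4\times10^{-38}$.

Finally, we may drop both hypotheses and use Theorem 1. If the progenitors are stellar, the remnant has swallowed about $7\times10^{58}$ baryons. The entropy per baryon in massive stars is of order one in the iron core and larger outside it [21]. We conservatively take $S_*=10^{58}$.

In this case $D$ counts only what is emitted after the matter has been absorbed. Gravitons with $\omega r_g,\ell\lesssim10^6$ provide fewer than about $10^{40}$ modes in a Hubble time, so that $\ln D\ll S_*$. The result is $p\mu\le3\times10^{-7}\sqrt{N_{\rm sp}}$.

### B. The critical exponent

The measured shift of the dominant QNM is $\Delta f/f=0.02^{+0.02}_{-0.02}$ [22]. We require only $|\Delta f/f|\le0.1$. Eq. (1) then becomes

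$$
p\,|\delta g|^{2(p-1)}\le0.1\;p\mu . \tag{23}
$$

Ref. [4] suggests $|\delta g|\sim0.1$ in the observed ringdown, and we also show $|\delta g|=0.01$. For integer $p$ and $N_{\rm sp}\le10^3$, the resulting bounds are listed below. Entries in parentheses refer to the smaller amplitude.

| Input | $p\mu/\sqrt{N_{\rm sp}}$ at most | $p$ at least | $q$ at least |
|---|---|---|---|
| Theorem 2, entire merger | $2\times10^{-40}$ | 22 (12) | 0.08 (0.009) |
| Theorem 2, last 1% of the area | $4\times10^{-38}$ | 21 (11) | 0.07 (0.006) |
| Theorem 1 | $3\times10^{-7}$ | 5 (3) | $3\times10^{-6}$ ($10^{-11}$) |

For comparison, Ref. [4] obtains no constraint on $p$ that is independent of the encoding. Even its most favorable stellar estimate gives only $p\gtrsim7$ at $|\delta g|=0.1$.

The last two columns are order-of-magnitude estimates, because they rely on Eq. (1) and on the value of $|\delta g|$. The bound $p\gtrsim10^2$ of Ref. [23] is not comparable. It uses a different frequency shift, independent of $\mu$ and $\delta g$, which Ref. [4] disputes.

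### C. Primordial BHs

Suppose that $p$ is the same for all BHs. In the qubit model, every pattern has $X\le2\bar X$, and hence $p\mu\ge0.137/\sqrt S$. For a primordial BH lighter than $10^{15}\,$g, it follows that

$$
q\gtrsim\left(\frac{8\times10^{-22}}{p}\right)^{1/(p-1)} . \tag{24}
$$

The right-hand side increases with $p$, which gives the last column of the table.

Theorem 2 therefore implies that a light primordial BH radiates at least about 1–10% of its mass before MB sets in. The early onset $q\sim S^{-1/2}$, which corresponds to $p=2$ [7], already conflicts with Theorem 1.

## VII. Can the bounds be avoided?

Theorem 1 fails if the evolution is not unitary. It also fails if the BH has other degrees of freedom that carry no load and can store an entropy $S_*$, since these would enter $\ln D$. Theorem 2 is insensitive to such a sector unless its capacity is comparable to $\Delta S$.

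Avoiding Theorem 2 requires violating both (K) and (R). Proposition 2, which assumes neither, quantifies the violation. Suppose that a source collapses with probability of order one into a set of $\Omega$ patterns. In at least one sector, the mixture of these patterns must then turn back into the reversed source with probability $\gtrsim1/(D\,\Omega)$.

For $\ln\Omega\ll\Delta S$, this is exponentially larger than the semi-classical value. Both probabilities are far too small to observe, so (R) is a theoretical input. Giving it up, however, means that lightly loaded BHs are not semi-classical, although they are precisely the BHs on which MB has the least effect.

One could also deny that $\Theta$ maps BH states to BH states, contrary to Ref. [8]. This would remove the motivation for (R). It would not affect Proposition 1, which uses only Hermiticity.

Finally, (K) might be trusted only for lightly loaded states. We can then restrict Eq. (11) to those states. The same proof shows that the BH cannot complete its growth while remaining among them, except with exponentially small probability.

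## VIII. Conclusion

We have addressed two questions left open by Ref. [4].

1. *Can the memory load be bounded without knowing the encoding mechanism?* It can. Unitarity gives Eq. (8), which implies $\mu\ll1$ for the stellar BHs considered here.
2. *Does a classical source produce a smaller load than a two-particle collision?* It does not, provided that the semi-classical relation between absorption and emission holds in the form (K) or (R). The load is then bounded by the growth of the area, Eq. (18), and takes the universal value (21) after a collapse.

Under these hypotheses, $\mu$ retains almost no record of how a BH was formed. It cannot distinguish primordial from stellar BHs of the same mass. In return, Eq. (1) loses its largest uncertainty, and ringdown observations become a direct test of the critical exponent.
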